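\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\underline{s}}
\newcommand{\uu}{\underline{u}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Landing theorem for exponential maps]{The Douady--Hubbard landing theorem for exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37F10, 37F20, 30D05}
\keywords{complex exponential, dynamic ray, landing theorem, radial Julia set, meandering set}

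\begin{abstract}
We prove that every repelling periodic point of $f_a(z)=e^z+a$ is the landing point of a periodic ray whenever $a$ is not fast escaping, and in particular whenever $a$ does not escape. This removes the exceptional cycle in a theorem of Rempe and the boundedness hypothesis in a theorem of Benini and Lyubich, and it completes the Douady--Hubbard landing theorem for the exponential family. We also show that every point of a hyperbolic set is a landing point, so endpoints carry the full Hausdorff dimension of the radial Julia set. In parameter space we obtain a qualitative substitute for the Yoccoz inequality.
\end{abstract}

\maketitle

\section{Introduction}

We study the exponential maps
$$f_a(z)=e^z+a,\qquad a\in\C.$$
The Fatou and Julia sets are written $F(f_a)$ and $J(f_a)$. The \textit{escaping set} $I(f_a)$ consists of the points whose orbits tend to $\infty$, and the \textit{fast escaping set} $A(f_a)\subset I(f_a)$ consists of those which do so at an iterated exponential rate; see \cite{survey} for background. The only singular value of $f_a$ is $a$.

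When $a\in F(f_a)$, the Julia set is a union of curves, and every point of the \textit{meandering set} $J_{\mathrm m}(f_a)=J(f_a)\setminus A(f_a)$ is an endpoint of one of them \cite[Proposition 2.4]{vas}. For these parameters Evdoridou and Rempe \cite{vas} proved that $J_{\mathrm m}(f_a)\cup\{\infty\}$ is totally separated. Lipham \cite{lip} then identified it with the space of irrationals, and deduced that the \textit{radial Julia set} $J_{\mathrm r}(f_a)$ is zero-dimensional. Lipham's proof depends on knowing that radial points sit at the ends of curves. When $a\in J(f_a)$, escaping points still lie on curves called \textit{dynamic rays} \cite{sz1}. But it has been unclear whether these rays reach even the simplest radial points, namely the repelling periodic ones.

For a polynomial with no escaping critical point, this question is settled by the Douady--Hubbard landing theorem \cite{hub}; see also \cite{el,mil}. It has two halves:
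\begin{itemize}
\item every periodic ray lands at a repelling or parabolic periodic point; and
\item every such point is the landing point of a periodic ray.
\end{itemize}
For exponential maps with $a\notin I(f_a)$, Rempe \cite{rem} proved the first half. He also showed that periodic rays land at all periodic points, with the exception of at most one cycle. An attracting or irrationally indifferent cycle is necessarily exceptional. Whether a \textit{repelling} cycle can be exceptional has, to our knowledge, remained open. Schleicher and Zimmer \cite{sz2} had excluded this for attracting, parabolic and postsingularly finite parameters. Benini and Lyubich \cite{bl} excluded it whenever the orbit of $a$ is bounded, and Benini and Rempe \cite{br} extended that result to entire functions with bounded postsingular set. Without boundedness, Benini and Fagella \cite{bf} bounded the number of exceptional cycles for a large class of functions.

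In this paper we prove the second half with no boundedness assumption. \textit{If $a\notin A(f_a)$, then every repelling periodic point of $f_a$ is the landing point of a periodic ray, and every point of every hyperbolic set is the landing point of a ray} (Theorem \ref{main}). Thus the singular value may be any point of $F(f_a)\cup J_{\mathrm m}(f_a)$. Its orbit may, for example, be dense in the plane. Some hypothesis is needed, since the conclusion fails for $f_0(z)=e^z$.

The general plan, pulling a ray back along an expanding orbit once its fundamental segments are known to be short, comes from \cite{bl}; compare \cite{prz}. In \cite{bl} the boundedness of the singular orbit gives control of the segments at all large depths. We need control only at a few consecutive depths, and we find these by counting. Along a sequence of scales $T\to\infty$ we construct univalent inverse branches of $f_a^n$ for all $n\leq T^{1/5}$. An area estimate then shows that at most $O(\log T)$ of these depths contain a long segment in a given disc. This estimate is in the spirit of the Pommerenke--Levin--Yoccoz inequality \cite{hub} and of \cite{el}. Suitable scales exist because a singular orbit which grows quickly must either be attracted to a cycle, or escape fast, or visit a point so far from the real axis that our inverse branches cannot follow it.

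\subsection*{Structure of the paper}
Section 2 contains the definitions. In Section 3 we record the properties of rays that we need and analyze the orbit of $a$. Section 4 contains two lemmas, which construct the inverse branches and count the long segments. The landing theorem is proved in Section 5, and Section 6 applies it to parameter space.

\section{Formal definitions}

Throughout, $f=f_a$ and $a_k=f^k(a)$ for $k\geq 0$. Open and closed Euclidean discs are written $D(z,r)$ and $\overline D(z,r)$, and $\Log$ is the principal logarithm.

\subsection{Definition of $A(f)$}
Put $M(r)=\max_{|z|=r}|f(z)|$, and take $r_0$ such that $M(r)>r$ for $r\geq r_0$. A point $z$ belongs to $A(f)$ if, for some $\ell\geq0$,
$$|f^{\ell+n}(z)|\geq M^n(r_0)\quad\text{for all }n\geq 0.$$
This set does not depend on $r_0$ \cite[Theorem 2.2]{rip}. We will only use the following sufficient condition for membership.

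\begin{observation}\label{fast}
If $z_n=f^n(z)\to\infty$ and $|z_{n+1}|\geq\frac12 e^{|z_n|/2}$ for all large $n$, then $z\in A(f)$.
\end{observation}

\begin{proof}
Increase $r_0$ so that $\frac12e^{2x}\geq 4(e^x+|a|)\geq 4M(x)$ for $x\geq r_0$. For large $\ell$ we have $|z_\ell|\geq 4r_0$, and induction gives $|z_{\ell+n}|\geq 4M^n(r_0)$.
\end{proof}

\subsection{Definitions of $J_{\mathrm r}(f)$ and hyperbolic sets}
A point $z\in J(f)$ is \textit{radial} if there is $\delta>0$ such that, for infinitely many $n$, the branch of $f^{-n}$ taking $f^n(z)$ to $z$ is defined on the spherical $\delta$-disc about $f^n(z)$. The radial points form $J_{\mathrm r}(f)$.

A compact set $K$ is \textit{hyperbolic} if $f(K)\subset K$ and $|(f^p)'|>1$ on $K$ for some $p\geq1$. Repelling cycles are examples. Every hyperbolic set lies in $J_{\mathrm r}(f)$, and by \cite{remdim}
\begin{equation}\label{hypdim}
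\dim_{\mathrm H}J_{\mathrm r}(f)=\sup\{\dim_{\mathrm H}K: K\text{ is hyperbolic}\}.
\end{equation}

\subsection{Definitions of rays and endpoints}
We recall the construction of \cite{sz1} in the case we need. By an \textit{address} we mean a bounded sequence $\s=s_0s_1s_2\ldots$ of integers. The shift is denoted by $\sigma$. Let $\Sigma_m$ be the set of addresses with all $|s_k|\leq m$, which is compact in the product topology. Put
$$G(t)=e^t-1\quad\text{and}\quad L_j(\zeta)=\Log(\zeta-a)+2\pi ij.$$
Suppose that
\begin{equation}\label{tail}
\sigma\s\in\Sigma_m\quad\text{and}\quad e^t\geq 4\pi m+4+2|a|.
\end{equation}
On the disc $\overline D(G(t),2\pi m+1)$ we have $|(\zeta-a)e^{-t}-1|\leq\frac12$. So $L_j$ maps this disc into $\overline D(t+2\pi ij,1)$, with $|L_j'|\leq\frac12$. Hence the limit
$$g_{\s}(t)=\lim_{n\to\infty}L_{s_0}\circ\cdots\circ L_{s_{n-1}}(G^n(t))$$
exists, is continuous in $(a,\s,t)$, and satisfies
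\begin{equation}\label{fe}
f(g_{\s}(t))=g_{\sigma\s}(G(t)).
\end{equation}
The map $f:\C\to\C\setminus\{a\}$ is a covering. So \eqref{fe} continues $g_{\s}$ uniquely to smaller $t>0$, for as long as the right-hand side is defined and different from $a$. The resulting curve is the \textit{ray} with address $\s$. It is \textit{periodic}, of period $q$, if $\s$ has period $q$ under $\sigma$. It \textit{lands} at $z$ if it is defined on all of $(0,\infty)$ and $g_{\s}(t)\to z$ as $t\to0$.

Following \cite{vas,lip}, a point $z\in J(f)$ is an \textit{endpoint} if it is an end of an arc whose other points escape, and it is not an interior point of any arc in $I(f)$. The set of endpoints is $E(f)$.

\section{Geometry of rays and singular orbits}

\subsection{General properties of rays}

\begin{proposition}\label{rays}
For every $a\in\C$ the following hold.
\begin{enumerate}
\item If \eqref{tail} holds, then $|g_{\s}(t)-t-2\pi is_0|\leq1$.
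\item If $g_{\s}(t)=g_{\uu}(t')$, then $\s=\uu$ and $t=t'$.
\item Every ray is contained in $A(f)$.
\item If $a\notin A(f)$, then all rays are defined on $(0,\infty)$, and $(\s,t)\mapsto g_{\s}(t)$ is continuous on $\Sigma_m\times(0,\infty)$ for each $m$. The preimages of $g_{\s}(G(t))$ are then the points $g_{j\s}(t)$, $j\in\mathbb Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) is part of the construction. With \eqref{fe} it gives
$$|f^n(g_{\s}(t))-G^n(t)-2\pi is_n|\leq 1\quad\text{for all large }n.$$
This proves (3), by Observation \ref{fast}. In the situation of (2) it shows that $t=t'$, and that $\sigma^n\s=\sigma^n\uu$ for some $n$. Then $g_{\s}$ and $g_{\uu}$ are lifts of one curve under $f^n$ which agree at $t$. So they agree on $[t,\infty)$, and (1) applied to their images gives $\s=\uu$.

If $a\notin A(f)$, then no ray contains $a$ by (3), so the continuation never stops. Lifts under a covering depend continuously on the curve and the initial point. Finally, $g_{j\s}=g_{0\s}+2\pi ij$. This proves (4).
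\end{proof}

\subsection{Periodic addresses}

\begin{proposition}\label{per}
Let $S\subset\Sigma_m$ be compact and non-empty, and let $p\geq1$. If $\Psi:S\to S$ is continuous and $\sigma^p\circ\Psi$ is the identity, then $\Psi$ has a periodic point. This point is a periodic address.
\end{proposition}

\begin{proof}
By uniform continuity there is $\ell$ such that the first $p$ entries of $\Psi(\s)$ are determined by the first $\ell$ entries of $\s$. So if two elements of $S$ share their first $k\geq\ell$ entries, then their images share their first $k+p$ entries. By the pigeonhole principle, some $\s$ and $\Psi^q(\s)$, with $q\geq1$, share their first $\ell$ entries. The sequence $(\Psi^{nq}(\s))_n$ therefore converges. Its limit is fixed by $\Psi^q$, and hence by $\sigma^{pq}$.
\end{proof}

\subsection{The singular orbit}
Call $T>0$ a \textit{good scale} if at least one of the following holds:
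\begin{itemize}
\item[(a)] $|a_k|\leq T$ for all $k\leq T^{1/5}$;
\item[(b)] there is $N$ such that $|a_k|\leq T$ for all $k\leq N$, and $|\im a_N|\geq T/2$.
\end{itemize}
The next proof uses the standard fact that a singular orbit which moves far enough to the left is attracted to a cycle; compare \cite{rs}.

\begin{proposition}\label{scales}
If $a\notin A(f)$, then there are arbitrarily large good scales.
\end{proposition}

\begin{proof}
Suppose that no $T\geq T_0$ is good. We may take $T_0$ as large as we please, and in particular $T_0>|a|$. The orbit of $a$ is unbounded, as otherwise (a) would hold for all large $T$.

Call $N$ a \textit{record} if $r=|a_N|$ satisfies
$$r\geq T_0,\qquad N\leq r^{1/5},\qquad |a_k|\leq r\ \text{ for all }k\leq N.$$
Since (a) fails for $T_0$, the first $N$ with $|a_N|>T_0$ is a record.

Let $N$ be any record. Since (b) fails for $T=r$, we have $|\im a_N|<r/2$, and so $|\re a_N|>r/2$. Suppose that $\re a_N<-r/2$. For $k<N$ and $z\in D(a_k,1)$,
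$$|f'(z)|\leq e\,|e^{a_k}|=e\,|a_{k+1}-a|\leq 6r.$$
Put $\delta=e^{-r/4}$. Then $\delta(6r)^N\leq1$, because $N\leq r^{1/5}$ and $r$ is large. So $f^k(D(a,\delta))\subset D(a_k,1)$ for all $k\leq N$, and
$$f^{N+1}(D(a,\delta))\subset D(a,e^{1-r/2})\subset D(a,\delta).$$
This makes the orbit of $a$ bounded, which it is not.

Therefore $\re a_N>r/2$, and $|a_{N+1}|\geq e^{r/2}-|a|\geq\frac12e^{r/2}$. It follows that $N+1$ is also a record. By induction $|a_{k+1}|\geq\frac12e^{|a_k|/2}$ for all $k\geq N$, and $a_k\to\infty$. Observation \ref{fast} gives $a\in A(f)$, a contradiction.
\end{proof}

\section{Key lemmas}

Assume $a\notin A(f)$, and let $T$ be a large good scale. Here ``large'' means larger than a bound which depends only on $a$ and, in Lemma \ref{count}, on $\rho$ and $\eta$. Put
$$R=\lfloor T^{1/5}\rfloor,\qquad m=\lfloor T^{1/2}\rfloor,\qquad t_n=G^{-n}(T^2),\qquad I_n=[t_n,t_{n-1}].$$
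Thus $G^n$ maps $I_n$ onto $I_0=[T^2,G(T^2)]$. We call $g_{\s}(I_n)$ a \textit{segment of depth} $n$. Note that \eqref{tail} holds whenever $\sigma\s\in\Sigma_m$ and $t\geq t_1$.

The segments of depth $0$ are extremely long, but they have length only $O(\log T)$ in a doubly logarithmic coordinate. Define
$$\Lambda(v)=T\exp(e^v),\qquad \Gamma=[\log\log T,\,2\log T],$$
and for $0\leq n\leq R+1$ let
$$V_n=\Big\{v\in\C:\dist(v,\Gamma)<\frac14-\frac{n}{10R}\Big\}.$$
These are decreasing convex domains of diameter at most $2\log T$. Each contains the $\frac18$-neighborhood of $\Gamma$. On $V_0$ we have
\begin{equation}\label{lam}
|\im e^v|\leq 0.3\re e^v,\qquad|\Lambda(v)|>T,\qquad|\Lambda'(v)|\geq T.
\end{equation}
For $\s\in\Sigma_m$ and $t\in I_0$, let $v_{\s}(t)=\Log\Log(g_{\s}(t)/T)$. Then $\Lambda(v_{\s}(t))=g_{\s}(t)$. Since $|g_{\s}(t)-t|\leq 2\pi m+1$ and $t\geq T^2$, we have
\begin{equation}\label{near}
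|v_{\s}(t)-\log\log(t/T)|\leq 1/T,\qquad\text{where }\log\log(t/T)\in\Gamma.
\end{equation}

The first lemma pulls $\Lambda$ back along a ray. The set $\Lambda(V_0)$ may contain many points of the singular orbit. The content of the lemma is that they do not obstruct these particular branches. Set $h_{0,\s}=\Lambda$ for every $\s$.

\begin{lemma}\label{branch}
For $1\leq n\leq R$ and every $\s$ with $\sigma\s\in\Sigma_m$, there is a univalent map $h_{n,\s}:V_n\to\C$ such that $f\circ h_{n,\s}=h_{n-1,\sigma\s}$ and
\begin{equation}\label{param}
h_{n,\s}\big(v_{\sigma^n\s}(G^n(t))\big)=g_{\s}(t)\quad\text{for }t\in I_n.
\end{equation}
If $n\geq2$, then
\begin{align}
|h_{n,\s}'(v)|&\leq 4\pi/\dist(v,\partial V_n)&&\text{for }v\in V_n,\label{koebe}\\
|\im h_{n,\s}(v)-2\pi s_0|&\leq 300\,nR\log T&&\text{for }v\in V_{n+1}.\label{height}
\end{align}
\end{lemma}

\begin{proof}
We use induction on $n$, for all addresses at once. For $n=1$ put
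$$h_{1,\s}(v)=\log T+e^v+\Log\big(1-a/\Lambda(v)\big)+2\pi is_0.$$
Then $f\circ h_{1,\s}=\Lambda$. The two sides of \eqref{param} have the same image under $f$, and their imaginary parts are within $1$ of $2\pi s_0$, so they are equal. If $h_{1,\s}(v)=h_{1,\s}(v')$, then $\Lambda(v)=\Lambda(v')$, so $e^v=e^{v'}$ and $v=v'$. Thus $h_{1,\s}$ is univalent. By \eqref{lam}, every $z\in h_{1,\s}(V_1)$ satisfies
\begin{equation}\label{slope}
|\im z-2\pi s_0|\leq 0.3\re z+1.
\end{equation}

Now let $2\leq n\leq R$. We claim that $a\notin h_{n-1,\sigma\s}(V_n)$. Suppose instead that $a=h_{n-1,\sigma\s}(v)$ with $v\in V_n$. Applying $f^k$ gives
$$a_k=h_{n-1-k,\,\sigma^{k+1}\s}(v)\quad\text{for }0\leq k\leq n-1.$$
In particular $|a_{n-1}|=|\Lambda(v)|>T$. So condition (a) fails, and condition (b) must hold with some $N<n-1$. We have $a_N=h_{j,\uu}(v)$, where $1\leq j\leq n-1$, $\uu\in\Sigma_m$ and $v\in V_{j+1}$. If $j=1$, then \eqref{slope} and $|a_N|\leq T$ give
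$$|\im a_N|\leq 2\pi m+0.3T+1<T/2.$$
If $j\geq2$, then \eqref{height} gives
$$|\im a_N|\leq 2\pi m+300R^2\log T<T/2.$$
Both contradict (b), and the claim follows.

We may therefore define $h_{n,\s}$ on $V_n$ as a branch of $\log(h_{n-1,\sigma\s}-a)$. Choose the branch so that \eqref{param} holds for one $t\in I_n$. By uniqueness of lifts it then holds for all $t\in I_n$.

Since $f\circ h_{n,\s}$ is univalent, $h_{n,\s}$ is univalent and $f$ is injective on its image. As $f$ has period $2\pi i$, this image contains no disc of radius greater than $\pi$. Koebe's one-quarter theorem now gives \eqref{koebe}.

In particular $|h_{n,\s}'|\leq 40\pi R$ on $V_{n+1}$. So $h_{n,\s}(V_{n+1})$ has diameter at most $300R\log T$. This set contains $g_{\s}(t_{n-1})$, by \eqref{near} and \eqref{param}. The imaginary part of that point is within $300(n-1)R\log T$ of $2\pi s_0$. For $n=2$ this follows from Proposition \ref{rays}(1), and for $n>2$ it follows from \eqref{param} and \eqref{height} at depth $n-1$. This proves \eqref{height}.
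\end{proof}

We record two consequences. By \eqref{param}, \eqref{height} and Proposition \ref{rays}(1),
\begin{equation}\label{digit}
|\im g_{\s}(t)-2\pi s_0|\leq 300R^2\log T\quad\text{if }\sigma\s\in\Sigma_m\text{ and }t\geq t_R.
\end{equation}
By \eqref{koebe},
\begin{equation}\label{lip}
|h_{n,\s}'(v)|\leq 64\pi\quad\text{if }n\geq 2\text{ and }\dist(v,\Gamma)\leq\tfrac1{16}.
\end{equation}

The second lemma shows that long segments occur at very few depths. Given $\rho>0$ and $0<\eta\leq1$, call $n\in\{2,\ldots,R\}$ \textit{bad} if, for some $\s\in\Sigma_m$, the segment $g_{\s}(I_n)$ meets $D(0,\rho)$ and has diameter greater than $\eta$.

\begin{lemma}\label{count}
There is $C=C(\rho,\eta)$ such that, for every large good scale $T$, at most $C\log T$ depths are bad.
\end{lemma}

\begin{proof}
For each bad $n$ choose one address $\s$ as in the definition, and write $h_n=h_{n,\s}$. The segment contains a point of $D(0,\rho)$ and a second point at distance more than $\eta/2$ from it. By \eqref{near}, \eqref{param} and \eqref{lip}, each point of the segment is within $64\pi/T<\eta/8$ of $h_n(\Gamma)$. So the part of the curve $h_n(\Gamma)$ inside $D(0,\rho+1)$ has length at least $\eta/4$.

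Define
$$X_n=\{x\in\Gamma:|h_n(x)|<\rho+1\text{ and }|h_n'(x)|>T^{-1/2}\}.$$
The points of $\Gamma$ where $|h_n'|\leq T^{-1/2}$ contribute length at most $2T^{-1/2}\log T<\eta/8$. Hence $\int_{X_n}|h_n'|\,dx\geq\eta/8$, and the Cauchy--Schwarz inequality gives
$$\int_{X_n}|h_n'|^2\,dx\geq\frac{\eta^2}{128\log T}.$$
Thicken $X_n$ to $Q_n=\{x+iy:x\in X_n,\ |y|<\frac1{16}\}$. Since $h_n$ is univalent on $D(x,\frac18)$, Koebe's distortion theorem gives
\begin{equation}\label{lower}
|h_n'(x+iy)|\geq\tfrac17|h_n'(x)|>\tfrac17T^{-1/2}\quad\text{on }Q_n.
\end{equation}
Thus, with an absolute constant $c>0$,
\begin{equation}\label{areabound}
\area h_n(Q_n)=\iint_{Q_n}|h_n'|^2\geq\frac{c\,\eta^2}{\log T}.
\end{equation}
Also $h_n(Q_n)\subset D(0,\rho+1+4\pi)$, by \eqref{lip}.

We claim that $h_n(Q_n)\cap h_k(Q_k)=\varnothing$ whenever $n$ and $k$ are bad and $k\geq n+2$. Suppose that $h_n(v)=h_k(w)$ with $v\in Q_n$ and $w\in Q_k$. We have $f^n\circ h_n=\Lambda$, and $\psi=f^n\circ h_k$ is one of the maps of Lemma \ref{branch} at depth $k-n\geq2$. Differentiating these two identities and using \eqref{lam} and \eqref{lip}, we find
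$$|h_k'(w)|=\frac{|h_n'(v)|\,|\psi'(w)|}{|\Lambda'(v)|}\leq\frac{(64\pi)^2}{T}.$$
For large $T$ this contradicts \eqref{lower}, which proves the claim.

So each point of $D(0,\rho+1+4\pi)$ lies in at most two of the sets $h_n(Q_n)$. By \eqref{areabound}, the number of bad depths is at most $2\pi(\rho+1+4\pi)^2c^{-1}\eta^{-2}\log T$.
\end{proof}

\section{Main results}

There are about $T^{1/5}$ depths available and only $O(\log T)$ of them are bad. We now use a short run of depths which are not bad to pull rays back along a hyperbolic set.

\begin{theorem}\label{main}
Suppose $a\notin A(f_a)$.
\begin{enumerate}
\item For every hyperbolic set $K$ there is $m$ such that each point of $K$ is the landing point of a ray with address in $\Sigma_m$.
\item Every repelling periodic point of $f_a$ is the landing point of a periodic ray.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be hyperbolic. Choose $p$ with $|(f^p)'|\geq4$ on $K$. For (2), take $K$ to be the repelling cycle and $p$ a multiple of its period. By compactness there is $\varepsilon\in(0,1)$ such that, for every $z\in K$, a branch $\varphi_z$ of $f^{-p}$ is defined on $D(f^p(z),2\varepsilon)$ and satisfies
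$$\varphi_z(f^p(z))=z\quad\text{and}\quad|\varphi_z'|\leq\tfrac12.$$
Put $\eta=\varepsilon/(2p)$. Choose $\rho$ so that $f^i(\overline D(z,\varepsilon))\subset D(0,\rho)$ for all $z\in K$ and $0\leq i\leq p$.

Take any point on a ray. It differs from $a$, so by Montel's theorem its iterated preimages accumulate at every point of $J(f)\supset K$. They all lie on rays, by Proposition \ref{rays}(4). So there is a finite set $\mathcal P$ of pairs $(\s,t)$ such that the discs $D(g_{\s}(t),\varepsilon)$ cover $K$.

Let $T$ be a large good scale, given by Proposition \ref{scales}, and use the notation of Section 4. By Lemma \ref{count} there is an integer $r$ with $R/2\leq r\leq R-p$ such that
\begin{equation}\label{window}
\text{none of the depths }r+1,\ldots,r+p\text{ is bad.}
\end{equation}
Since $G^{-1}(x)\leq x/2$ for $x\geq3$, only $O(\log T)$ applications of $G^{-1}$ are needed to bring $T^2$ below $3$. Also $G^{-n}(3)\to0$. Hence $t_r\to0$ as $T\to\infty$. We may therefore fix $T$ so large that
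\begin{itemize}
\item $\s\in\Sigma_m$ and $t\geq t_r$ for every $(\s,t)\in\mathcal P$, and
\item $\rho+300R^2\log T\leq m$.
\end{itemize}

\smallskip
\noindent\textit{Claim.} Let $z\in K$, $\s\in\Sigma_m$ and $t\geq t_r$, and suppose $g_{\s}(t)\in\overline D(f^p(z),\varepsilon)$. Put $t'=G^{-p}(t)$. Let $\uu$ be the unique address with
$$\sigma^p\uu=\s\quad\text{and}\quad g_{\uu}(t')=\varphi_z(g_{\s}(t)),$$
which exists by Proposition \ref{rays}. Then $\uu\in\Sigma_m$. Moreover, if $t'\leq t_r$ then $g_{\uu}([t',t_r])\subset\overline D(z,\varepsilon)$.
\smallskip

To prove this, note that $g_{\uu}(t')\in\overline D(z,\varepsilon/2)$ and $t'\geq t_{r+p}\geq t_R$. Let $0\leq i<p$, and suppose we know that $\sigma^{i+1}\uu\in\Sigma_m$. The point $g_{\sigma^i\uu}(G^i(t'))=f^i(g_{\uu}(t'))$ lies in $D(0,\rho)$. So \eqref{digit} gives
$$2\pi|u_i|\leq\rho+300R^2\log T\leq m.$$
Downward induction on $i$ shows that $\uu\in\Sigma_m$.

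If $t'\leq t_r$, then $[t',t_r]\subset I_{r+p}\cup\cdots\cup I_{r+1}$. Follow $g_{\uu}$ from $t'$ to $t_r$, one segment at a time. By \eqref{window}, any of these segments which meets $\overline D(z,\varepsilon)$ has diameter at most $\eta$. We start in $\overline D(z,\varepsilon/2)$ and $p\eta=\varepsilon/2$, so we never leave $\overline D(z,\varepsilon)$. The Claim is proved.

\smallskip
For $z\in K$ define the compact set
$$S_z=\{\s\in\Sigma_m:g_{\s}(t_r)\in\overline D(z,\varepsilon)\}.$$
With $t=t_r$, the Claim defines a map $\Psi_z:S_{f^p(z)}\to S_z$, $\s\mapsto\uu$, such that $\sigma^p\circ\Psi_z$ is the identity. Its graph is closed by Proposition \ref{rays}(4), so $\Psi_z$ is continuous.

Each $S_z$ is non-empty. Indeed, choose $k\geq1$ such that $G^{-kp}(t)\leq t_r$ for all $(\s,t)\in\mathcal P$. Start with a pair in $\mathcal P$ for which $g_{\s}(t)\in D(f^{kp}(z),\varepsilon)$, and apply the Claim repeatedly. The first time that $t'\leq t_r$, we obtain an element of $S_{f^{jp}(z)}$ for some $0\leq j<k$. The maps $\Psi$ carry it into $S_z$.

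Now fix $z\in K$ and write $z_k=f^{kp}(z)$. The sets
$$Y_k=\Psi_{z_0}\circ\cdots\circ\Psi_{z_{k-1}}(S_{z_k})$$
are non-empty, compact and decreasing. Let $\s$ belong to all of them. We show that $g_{\s}$ lands at $z$.

Write $\gamma_k=g_{\sigma^{kp}\s}$. For every $k\geq0$, the Claim gives
$$\gamma_k([t_{r+p},t_r])\subset\overline D(z_k,\varepsilon)\quad\text{and}\quad\gamma_k(t_{r+p})=\varphi_{z_k}(\gamma_{k+1}(t_r)).$$
Suppose that $\gamma_k([\tau,t_r])\subset\overline D(z_k,\varepsilon)$ for all $k$. On $[\tau,t_r]$, the curves $\gamma_k\circ G^{-p}$ and $\varphi_{z_k}\circ\gamma_{k+1}$ are lifts of $\gamma_{k+1}$ under $f^p$ which agree at $t_r$. So they are equal, and therefore $\gamma_k([G^{-p}(\tau),t_r])\subset\overline D(z_k,\varepsilon)$ for all $k$. By induction, both the inclusion and the equality of lifts hold on $(0,t_r]$. Thus
$$g_{\s}((0,t_{r+kp}])=\varphi_{z_0}\circ\cdots\circ\varphi_{z_{k-1}}\big(\gamma_k((0,t_r])\big)\subset\overline D(z,2^{-k}\varepsilon)$$
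for every $k$. So $g_{\s}$ lands at $z$, which proves (1).

For (2) we have $f^p(z)=z$, so $\Psi_z$ maps $S_z$ to itself. By Proposition \ref{per}, $\Psi_z$ has a periodic point $\s$, which is a periodic address. It lies in every $Y_k=\Psi_z^k(S_z)$, so $g_{\s}$ lands at $z$.
\end{proof}

Combined with earlier work, this gives the full landing theorem.

\begin{corollary}
Suppose $a\notin I(f_a)$. A periodic point of $f_a$ is the landing point of a periodic ray if and only if it is repelling or parabolic.
\end{corollary}

\begin{proof}
By \cite{rem}, if $a\notin I(f_a)$ then every periodic ray lands at a repelling or parabolic periodic point. Conversely, repelling points are covered by Theorem \ref{main}. If there is a parabolic cycle, then it attracts $a$, so the singular orbit is bounded. For exponential maps with bounded singular orbit, every parabolic periodic point is the landing point of a periodic ray by \cite{br}; see also \cite{sz2}.
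\end{proof}

For $a\in F(f_a)$ every radial point is an endpoint. The next corollary shows that, for all parameters considered here, the radial endpoints have full dimension.

\begin{corollary}
If $a\notin A(f_a)$, then every hyperbolic set of $f_a$ is contained in $E(f_a)$, and
$$\dim_{\mathrm H}\big(J_{\mathrm r}(f_a)\cap E(f_a)\big)=\dim_{\mathrm H}J_{\mathrm r}(f_a).$$
\end{corollary}

\begin{proof}
A point of a hyperbolic set does not escape. By Theorem \ref{main} and Proposition \ref{rays}, it is the end of an arc whose other points escape. So it is an endpoint, and the formula follows from \eqref{hypdim}.
\end{proof}

\begin{remark}
The hypothesis $a\notin A(f_a)$ cannot be dropped. The map $f_0(z)=e^z$ has a repelling fixed point $z\approx0.318+1.337i$ in the strip $\{0<\im z<\pi\}$. The ray with address $000\ldots$ is real, and every point on the boundary of the strip is eventually mapped to it. By Proposition \ref{rays}(2), no other periodic ray meets this boundary. So if another periodic ray landed at $z$, then it and all its images would stay in the strip. By Proposition \ref{rays}(1) its address would be $000\ldots$ after all. Hence no periodic ray lands at $z$.
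\end{remark}

\section{Parameter space}

For quadratic polynomials, the Pommerenke--Levin--Yoccoz inequality shows that the limbs attached to a hyperbolic component shrink to its boundary as their periods grow \cite{hub}. The literal analogue is false for exponential maps, whose hyperbolic components are unbounded; see \cite{rs} for the structure of this parameter space. The next result says that fast escaping parameters are the only obstruction.

\begin{corollary}\label{limbs}
Let $p\geq1$, $b_n\to a$ and $z_n\to z$, where $f_{b_n}^p(z_n)=z_n$. Suppose that $z_n$ is the landing point of a ray of $f_{b_n}$ of period $q_n$, and that $q_n\to\infty$. Then either $|(f_a^p)'(z)|\leq1$, or $a\in A(f_a)$.
\end{corollary}

\begin{proof}
Suppose that $z$ is repelling and $a\notin A(f_a)$. By Theorem \ref{main}, a ray $g_{\s}$ of some period $q$ lands at $z$. Put $\ell=pq$. Choose a disc $U$ about $z$ such that, for all $b$ near $a$, the map $f_b^\ell$ is injective on $U$ and has an inverse branch $\varphi_b:U\to U$ with $|\varphi_b'|\leq\lambda<1$. For large $n$, the unique fixed point of $\varphi_{b_n}$ is $z_n$.

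Choose $t$ such that $g_{\s}([G^{-\ell}(t),t])\subset U$. For $b$ near $a$, the ray of $f_b$ with address $\s$ is defined on $[G^{-\ell}(t),\infty)$ and satisfies the same inclusion, because lifts depend continuously on $b$. Its value at $G^{-\ell}(t)$ is then the image under $\varphi_b$ of its value at $t$. So iterating $\varphi_b$ continues the ray to $(0,\infty)$, and it lands at the fixed point of $\varphi_b$.

Thus, for large $n$, rays of periods $q$ and $q_n$ both land at $z_n$. The first return map of $z_n$ is a local homeomorphism which preserves orientation and permutes the finitely many images of these rays at $z_n$. It preserves their cyclic order, so they all have the same period; compare \cite[\S18]{mil}. Hence $q_n=q$, contrary to $q_n\to\infty$.
\end{proof}

For fixed points this can be made explicit. Each $\alpha$ with $\re\alpha>0$ is a repelling fixed point of $f_a$ for $a=\alpha-e^\alpha$, and every repelling fixed point arises in this way. Let $W_q$ be the set of these $\alpha$ at which a ray of period $q$ lands. By Theorem \ref{main}, the sets $W_q$ cover the right half-plane, apart from points where $a\in A(f_a)$. By Corollary \ref{limbs}, as $q\to\infty$ they accumulate only on such points and on the imaginary axis.

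\end{document}
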